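\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathbf U}
\newcommand{\dd}{\mathrm d}
\newcommand{\zb}{\bar z}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Harmonic maps into complex Grassmannians]{A short proof of the explicit formula for harmonic maps into complex Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferreira and Sim\~oes showed that the harmonic maps of finite uniton number from a Riemann surface into a complex Grassmannian are exactly those given by an algebraic formula in an array of meromorphic vectors. We give a short, self-contained proof, including the bounds on the size of the array. Each column is read as a polynomial in the spectral parameter, and the formula becomes repeated division of these polynomials by linear factors.
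\end{abstract}

\maketitle

\section*{Introduction}

Uhlenbeck \cite{Uh} proved that every harmonic two-sphere in $\U(n)$ is a product of a constant and finitely many factors, called unitons. Ferreira, Sim\~oes and Wood \cite{FSW} expressed these factors in terms of meromorphic vectors and their derivatives; see \cite{DT} for another explicit construction. Ferreira and Sim\~oes \cite[Theorem 2.5]{FS} then showed that the Grassmannian-valued maps are those obtained from arrays whose columns alternate between a fixed subspace and its orthogonal complement. This is Theorem \ref{thm:main} below.

The proof in \cite{FS} starts from the main theorem of \cite{FSW} and from Uhlenbeck's normalized factorization of Grassmannian-valued maps. It continues with two inductions on sums of products of projections, the second of which corrects the array row by row. The shortest earlier route to such formulae that we know is that of Svensson and Wood \cite{SW}. It passes through Segal's Grassmannian model of the loop group \cite{Se,PS} and the correspondence between filtrations and factorizations.

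The proof given here needs none of these results. We regard each column of the array as a polynomial $K(\la)$ and repeat one operation on the polynomials $\la^kK^{(k)}$: take the span $\alpha$ of their values at $\la=0$, and divide them by $\pi_\alpha+\la\pi_\alpha^\perp$. A generating function shows that this produces the formula of \cite{FS}. The two uniton conditions and the Grassmannian condition are then three identities evaluated at $\la=0$. For the converse, the same division normalizes the extended solution, and one linear projection supplies all $n$ columns of the array. Beyond standard facts, we quote only Uhlenbeck's finiteness theorem, and only to include all harmonic two-spheres.

The saving lies in this arrangement; the ingredients have known sources. The symmetry $\la\mapsto-\la$ and the normalization by fullness are due to Uhlenbeck \cite{Uh}. Reading off unitons as constant terms comes from \cite{Se} and \cite[\S2.1]{SW}, the vectors $\la^kK^{(k)}$ from Guest \cite{Gu}, and adapted polynomials from \cite{FSW}. The division is the usual removal of a Blaschke--Potapov factor, cf.\ \cite{AMPS}. The projection is a finite-dimensional form of the Birkhoff factorization used in \cite{PS,DPW}.

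Section \ref{sec:prelim} fixes the background. We state the theorem in \ref{sub:construction}, identify the target Grassmannian in \ref{sub:Gp}, and make the comparison with the Grassmannian model in \ref{sub:model}. The proofs are collected in \ref{sub:proofs}.

\section{Preliminaries: extended solutions and unitons}\label{sec:prelim}

Throughout, $M$ is a connected Riemann surface, $z$ is a local complex coordinate, and $K^{(k)}=\partial_z^kK$. \emph{Generically} means outside a closed discrete subset of $M$. For a subspace $\alpha\subseteq\C^n$, let $\pi_\alpha$ be the orthogonal projection onto $\alpha$, and put $\pi_\alpha^\perp=I-\pi_\alpha$ and
\[
\iota(\alpha)=\pi_\alpha-\pi_\alpha^\perp,\qquad b_\alpha(\la)=\pi_\alpha+\la\pi_\alpha^\perp .
\]
Thus $b_\alpha^{-1}=\pi_\alpha+\la^{-1}\pi_\alpha^\perp$ and $b_\alpha(-\la)=b_\alpha(\la)\iota(\alpha)$. The Cartan embedding $\iota$ identifies $G_*(\C^n)=\bigcup_pG_p(\C^n)$ with the set of unitary involutions. It is totally geodesic, so a harmonic map into $G_*(\C^n)$ is a harmonic map $\phi:M\to\U(n)$ with $\phi^2=I$.

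For a smooth map $\phi:M\to\U(n)$, write $A=\frac12\phi^{-1}\dd\phi=A_z\dd z+A_{\zb}\dd\zb$. Then $A_{\zb}=-A_z^*$, and the harmonic map equation is $\partial_zA_{\zb}+\partial_{\zb}A_z=0$. An \emph{extended solution} is a smooth family of maps $\Phi(\la):M\to\U(n)$, $\la\in S^1$, such that $\Phi(1)=I$ and
\begin{equation}\label{eq:ext}
\Phi^{-1}\dd\Phi=(1-\la^{-1})A_z\dd z+(1-\la)A_{\zb}\dd\zb
\end{equation}
with $A_z,A_{\zb}$ independent of $\la$. For any constant $Q\in\U(n)$, the map $\phi=Q\Phi(-1)$ then has $\frac12\phi^{-1}\dd\phi=A$, and we call $\Phi$ an extended solution \emph{for} $\phi$. Such a map is harmonic: divide the integrability condition of \eqref{eq:ext} by $1-\la$ and let $\la\to1$. We write $\Phi|_x$ for the loop at a point $x\in M$.

A harmonic map has \emph{finite uniton number} if it has an extended solution which is a polynomial in $\la$. Every harmonic map $S^2\to\U(n)$ has this property \cite[Theorems 2.2 and 11.5]{Uh}.

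Two standard facts give the word ``span'' its meaning in the theorem. First, $D_{\zb}=\partial_{\zb}+A_{\zb}$ is the $\bar\partial$-operator of a holomorphic structure on $M\times\C^n$ \cite{KM}. Second, finitely many meromorphic sections of a holomorphic bundle over a Riemann surface generically span the fibres of a unique holomorphic subbundle \cite[Proposition 2.2]{BW}. This is the subbundle \emph{spanned} by the sections.

A \emph{uniton} for $\Phi$ is a smooth subbundle of $M\times\C^n$ whose sections are preserved by $D_{\zb}$ and $A_z$. We recall Uhlenbeck's lemma with its proof.

\begin{lemma}[\cite{Uh}]\label{lem:uniton}
If $\alpha$ is a uniton for an extended solution $\Phi$, then $\Phi b_\alpha$ is an extended solution.
\end{lemma}

\begin{proof}
With $\pi=\pi_\alpha$, we have
\[
(\Phi b_\alpha)^{-1}\partial_{\zb}(\Phi b_\alpha)
=(1-\la)\,(\pi+\la^{-1}\pi^\perp)(\partial_{\zb}\pi+A_{\zb}\pi+\la A_{\zb}\pi^\perp).
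\]
In the product of the last two factors, the coefficient of $\la^{-1}$ is $\pi^\perp(\partial_{\zb}\pi+A_{\zb}\pi)$ and that of $\la$ is $-(\pi^\perp A_z\pi)^*$. Both vanish, since the columns of $\pi$ are sections of $\alpha$. This gives the $\dd\zb$-part of \eqref{eq:ext}, and the $\dd z$-part follows by taking adjoints.
\end{proof}

\section{Harmonic maps into $G_*(\C^n)$}

\subsection{The construction}\label{sub:construction}

\begin{definition}
Let $F_0$ be a subspace of $\C^n$. An $r\times n$ \emph{$F_0$-array} is a family $(K_{i,j})_{0\le i\le r-1,\,1\le j\le n}$ of meromorphic $\C^n$-valued functions on $M$ in which each column $j$ is of one of two kinds:
\begin{itemize}
\item $K_{i,j}$ takes values in $F_0$ for even $i$ and in $F_0^\perp$ for odd $i$ (\emph{sign} $\ep_j=1$);
\item $K_{i,j}$ takes values in $F_0^\perp$ for even $i$ and in $F_0$ for odd $i$ (\emph{sign} $\ep_j=-1$).
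\end{itemize}
\end{definition}

Given subbundles $\alpha_1,\dots,\alpha_i$, we write $\pi_l=\pi_{\alpha_l}$ and
\[
C^i_0=I,\qquad C^i_s=\sum_{1\le l_1<\dots<l_s\le i}\pi_{l_s}^\perp\cdots\pi_{l_1}^\perp\quad(1\le s\le i).
\]

\begin{theorem}[Ferreira--Sim\~oes]\label{thm:main}
Let $F_0$ be a subspace of $\C^n$, let $0\le r\le n-1$, and let $(K_{i,j})$ be an $r\times n$ $F_0$-array. Put
\begin{equation}\label{eq:H}
H_{0,j}=K_{0,j},\qquad H_{i,j}=\sum_{s=1}^i(-1)^{s+i}\binom{i-1}{s-1}K_{s,j}\quad(i\ge1).
\end{equation}
For $i=0,\dots,r-1$ in turn, let $\alpha_{i+1}$ be the subbundle spanned by
\begin{equation}\label{eq:alpha}
\alpha^{(k)}_{i+1,j}=\sum_{s=k}^iC^i_sH^{(k)}_{s-k,j}\qquad(1\le j\le n,\ 0\le k\le i).
\end{equation}
Then
\begin{equation}\label{eq:phi}
\phi=(\pi_{F_0}-\pi_{F_0}^\perp)(\pi_1-\pi_1^\perp)\cdots(\pi_r-\pi_r^\perp)
\end{equation}
is a harmonic map $M\to G_*(\C^n)$ of finite uniton number.

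Conversely, every harmonic map $M\to G_*(\C^n)$ of finite uniton number, and in particular every harmonic map $S^2\to G_*(\C^n)$, arises from some such $F_0$, $r$ and $(K_{i,j})$.
\end{theorem}

\begin{example}
Take $r=2$ and $K_j=K_{0,j}+\la K_{1,j}$. The values $K_j(0)$ span $\alpha_1$, and division gives
\[
b_{\alpha_1}^{-1}K_j=(K_{0,j}+\pi_1^\perp K_{1,j})+\la\pi_1K_{1,j},\qquad
b_{\alpha_1}^{-1}\la K_j^{(1)}=\pi_1^\perp K_{0,j}^{(1)}+O(\la).
\]
The new values at $\la=0$ are the vectors $\alpha_{2,j}^{(0)}$ and $\alpha_{2,j}^{(1)}$ of \eqref{eq:alpha}.
\end{example}

\subsection{Maps into a prescribed Grassmannian}\label{sub:Gp}

The proof also shows in which component of $G_*(\C^n)$ the map lies. Let $a_i^\pm$ be the generic rank of the family of those $\alpha_{i,j}^{(k)}$ for which $(-1)^k\ep_j=\pm1$.

\begin{corollary}\label{cor:rank}
Put $p_0=\dim F_0$ and $p_i=n-p_{i-1}+a_i^+-a_i^-$. The harmonic maps $M\to G_p(\C^n)$ of finite uniton number are exactly the maps \eqref{eq:phi} with $p_r=p$.
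\end{corollary}

This is the rank count of \cite[Theorem 2.11]{FS} in recursive form. The finer estimates of the uniton number in terms of $p$ and $\dim F_0$ given in \cite{FS} are a separate matter, which we neither use nor treat.

\subsection{A note on the Grassmannian model}\label{sub:model}

In \cite{Se,Gu,SW}, a loop $\Phi$ is replaced by the subspace $W=\Phi\mathcal H_+$, where $\mathcal H_+$ is the Hardy space in $L^2(S^1,\C^n)$. Meromorphic data generate $W$, the filtration $W+\la^i\mathcal H_+$ is converted back into loops, and the unitons are extracted from those loops. Below, the loops are built directly from the data. We therefore need not show that $W$ comes from a loop, or identify the partial products with the terms of a filtration. Only a finite-dimensional piece of $W$ appears, in Lemma \ref{lem:data}, where the loop is already given.

\subsection{Proofs}\label{sub:proofs}

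Let $Q$ be a unitary involution. A $\C^n$-valued polynomial $f(\la)$ is \emph{$Q$-adapted with sign} $\ep=\pm1$ if
\[
Qf(-\la)=\ep f(\la).
\]
For $Q=\iota(F_0)$, an array is an $F_0$-array exactly when each polynomial
\[
K_j=\sum_i\la^iK_{i,j}
\]
is $Q$-adapted. The first two lemmas are linear algebra.

\begin{lemma}\label{lem:divide}
Let $\alpha$ be the span of the values at $\la=0$ of a family of $Q$-adapted polynomials. Then $Q'=Q\iota(\alpha)$ is a unitary involution. For each $f$ in the family, $b_\alpha^{-1}f$ is a $Q'$-adapted polynomial with the same sign as $f$.
\end{lemma}

\begin{proof}
Since $Qf(0)=\pm f(0)$, the unitary map $Q$ preserves $\alpha$. So it commutes with $\pi_\alpha$, and $Q'^2=I$. The coefficient of $\la^{-1}$ in $b_\alpha^{-1}f$ is $\pi_\alpha^\perp f(0)=0$. Finally,
\[
Q'\,b_\alpha(-\la)^{-1}f(-\la)=b_\alpha(\la)^{-1}Qf(-\la)=\ep\,b_\alpha(\la)^{-1}f(\la).\qedhere
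\]
\end{proof}

Given polynomials $K_j$ with meromorphic coefficients and subbundles $\alpha_1,\dots,\alpha_i$, put
\[
\Phi_i=b_{\alpha_1}\cdots b_{\alpha_i},\qquad \phi_i=Q\Phi_i(-1),\qquad g^i_{j,k}=\Phi_i^{-1}\la^kK_j^{(k)}\quad(k\ge0),
\]
with $\Phi_0=I$. For $k>i$ the sum \eqref{eq:alpha} is empty, and we set $\alpha^{(k)}_{i+1,j}=0$.

\begin{lemma}\label{lem:value}
If $g^i_{j,k}$ is a polynomial in $\la$, then $g^i_{j,k}(0)=\alpha^{(k)}_{i+1,j}$.
\end{lemma}

\begin{proof}
Put $\mu=(1-\la)/\la$, and let $[\,\cdot\,]_0$ denote the constant term of a Laurent expansion at $\la=0$. Then
\[
\Phi_i^{-1}=(I+\mu\pi_i^\perp)\cdots(I+\mu\pi_1^\perp)=\sum_{s=0}^i\mu^sC^i_s .
\]
Moreover, $[\mu^m(1-\la)^{-1}K_j]_0$ is the coefficient of $\la^m$ in $(1-\la)^{m-1}K_j$. This is $H_{m,j}$ for $m\ge0$, by \eqref{eq:H}, and zero for $m<0$. Hence
\[
\alpha^{(k)}_{i+1,j}=\sum_{s=0}^iC^i_s\bigl[\mu^{s-k}(1-\la)^{-1}K_j^{(k)}\bigr]_0
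=\bigl[(1-\la)^{-k-1}g^i_{j,k}\bigr]_0=g^i_{j,k}(0).\qedhere
\]
\end{proof}

Now let $\Phi$ be an extended solution, $K$ a polynomial with meromorphic coefficients, and $g_k=\Phi^{-1}\la^kK^{(k)}$. Differentiating $\Phi g_k=\la^kK^{(k)}$ and using \eqref{eq:ext} gives, away from the poles of $K$,
\begin{equation}\label{eq:g}
\partial_{\zb}g_k+(1-\la)A_{\zb}g_k=0,\qquad
\la\,\partial_zg_k+(\la-1)A_zg_k=g_{k+1}.
\end{equation}

\begin{proposition}\label{prop:forward}
Let $K_1,\dots,K_n$ be $Q$-adapted polynomials of any degree, with meromorphic coefficients and signs $\ep_j$. Then \eqref{eq:alpha} defines smooth subbundles $\alpha_1,\alpha_2,\dots$, and for every $i\ge0$:
\begin{itemize}
\item[(a)] $\Phi_i$ is an extended solution and $\phi_i^2=I$;
\item[(b)] generically, each $g^i_{j,k}$ is a $\phi_i$-adapted polynomial with sign $(-1)^k\ep_j$.
\end{itemize}
\end{proposition}

\begin{proof}
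Both statements are clear for $i=0$. Assume them for $i$. By Lemma \ref{lem:value}, $\alpha^{(k)}_{i+1,j}=g^i_{j,k}(0)$. Setting $\la=0$ in \eqref{eq:g} for $\Phi=\Phi_i$, we get
\begin{equation}\label{eq:uniton}
D_{\zb}\,\alpha^{(k)}_{i+1,j}=0,\qquad A_z\,\alpha^{(k)}_{i+1,j}=-\alpha^{(k+1)}_{i+1,j}.
\end{equation}
Near a pole of the data, these vectors become smooth after multiplication by a power of a local coordinate. So they are meromorphic sections for $D_{\zb}$. Passing to another coordinate $w$ multiplies $g^i_{j,k}$ by $(\dd z/\dd w)^k$ and adds multiples of the $\la^{k-m}g^i_{j,m}$ with $m<k$, which vanish at $\la=0$. The sections therefore span a subbundle $\alpha_{i+1}$ defined on all of $M$. By \eqref{eq:uniton} and continuity it is a uniton, so $\Phi_{i+1}$ is an extended solution by Lemma \ref{lem:uniton}.

At a generic point, apply Lemma \ref{lem:divide} to the involution $\phi_i$ and the family $(g^i_{j,k})_{j,k}$. Since $g^{i+1}_{j,k}=b_{\alpha_{i+1}}^{-1}g^i_{j,k}$ and $\phi_{i+1}=\phi_i\,\iota(\alpha_{i+1})$, this gives (b) for $i+1$. It also gives $\phi_{i+1}^2=I$, which extends to $M$ by continuity.
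\end{proof}

For the converse, fix a harmonic map $\phi:M\to G_*(\C^n)$ of finite uniton number and a point $x_0\in M$. If $\Psi$ is a polynomial extended solution, then $\Psi^{-1}=\Psi^*$ is a polynomial in $\la^{-1}$. So $\det\Psi$ is an invertible Laurent polynomial, equal to $1$ at $\la=1$. Thus $\det\Psi=\la^d$ for an integer $d\ge0$, which is constant on $M$ by continuity.

\begin{lemma}\label{lem:normal}
There are a constant unitary involution $Q$ and an extended solution $\Psi=T_0+\la T_1+\dots+\la^rT_r$ for $\phi$, with $T_r\not\equiv0$, such that
\begin{equation}\label{eq:sym}
Q\Psi(-\la)=\Psi(\la)\phi
\end{equation}
and the spaces $\im T_0(x)$, $x\in M$, together span $\C^n$.
\end{lemma}

\begin{proof}
Take any polynomial extended solution $\Psi$ for $\phi$. Replace it by $\la^{2m}(\Psi|_{x_0})^{-1}\Psi$, with $m$ large enough for this to be a polynomial, and put $Q=\phi(x_0)$. Differentiating $\phi^2=I$ gives $\phi^{-1}A\phi=-A$. So the logarithmic derivative of $Q\Psi(-\la)\phi$ is
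\[
-(1+\la^{-1})A_z\dd z-(1+\la)A_{\zb}\dd\zb+2A,
\]
which is that of $\Psi(\la)$. The two maps agree at $x_0$, hence everywhere. This proves \eqref{eq:sym}.

Among all pairs $(Q,\Psi)$ with $\Psi$ polynomial and satisfying \eqref{eq:sym}, choose one with $d$ least. Equation \eqref{eq:sym} says that $\Psi|_xv$ is $Q$-adapted with sign $\ep$ whenever $\phi(x)v=\ep v$. Apply Lemma \ref{lem:divide} to the family of all these polynomials, as $x$ and $v$ vary. Their values at $\la=0$ span $V=\sum_x\im T_0(x)$, and the lemma shows that $(Q\iota(V),b_V^{-1}\Psi)$ is another such pair. It has $d-\dim V^\perp$ in place of $d$, so $V=\C^n$.
\end{proof}

\begin{lemma}\label{lem:data}
For $Q$ and $\Psi$ as in Lemma \ref{lem:normal}, there are $Q$-adapted polynomials $K_1,\dots,K_n$ with meromorphic coefficients such that, generically, all the
\[
h_{j,k}=\Psi^{-1}\la^kK_j^{(k)}\qquad(k\ge0)
\]
are polynomials and $h_{1,0}(0),\dots,h_{n,0}(0)$ is a basis of $\C^n$.
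\end{lemma}

\begin{proof}
Let $\mathcal P\cong\C^{n(r+1)}$ be the Hermitian space of $\C^n$-valued polynomials of degree at most $r$, and put
\[
W_x=\{f\in\mathcal P:(\Psi|_x)^{-1}f\text{ is a polynomial}\}.
\]
Let $[\,\cdot\,]_+$ and $[\,\cdot\,]_-$ denote the parts of a Laurent polynomial with non-negative and negative powers. For $f\in\mathcal P$, the two sides of
\[
\Psi[\Psi^{-1}f]_+=f-\Psi[\Psi^{-1}f]_-
\]
show that this expression lies in $\mathcal P$. It defines a projection of $\mathcal P$ onto $W_x$ depending smoothly on $x$, so $W$ is a smooth subbundle of $M\times\mathcal P$. This subbundle is holomorphic, because $\Psi^{-1}\partial_{\zb}f=(\partial_{\zb}+(1-\la)A_{\zb})(\Psi^{-1}f)$ is a polynomial for each section $f$ of $W$.

The fixed orthogonal projection $\mathcal P\to W_{x_0}$ restricts to a holomorphic bundle map $W\to M\times W_{x_0}$ which is the identity at $x_0$. By Cramer's rule this map has a meromorphic inverse $R$. The unitary involution $(\sigma f)(\la)=Qf(-\la)$ of $\mathcal P$ preserves every $W_x$, by \eqref{eq:sym}. Hence it commutes with the orthogonal projection onto $W_{x_0}$, and so with $R$. Choose a basis $e_1,\dots,e_n$ of eigenvectors of $\phi(x_0)$, and set
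\[
K_j=R\bigl(\Psi|_{x_0}e_j\bigr).
\]
By \eqref{eq:sym}, $\Psi|_{x_0}e_j$ is $Q$-adapted, and therefore so is $K_j$.

Each $h_{j,0}$ is a polynomial because $K_j$ is a section of $W$. The second equation of \eqref{eq:g} then gives the same for every $h_{j,k}$. Finally, $\det(h_{1,0}(0),\dots,h_{n,0}(0))$ is the coefficient of $\la^d$ in $\det(K_1,\dots,K_n)$, so it is meromorphic on $M$. It is non-zero at $x_0$, where $h_{j,0}=e_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is Proposition \ref{prop:forward}(a), with $Q=\iota(F_0)$ and $i=r$.

For the converse, take $Q$, $\Psi$, $r$ and $K_j$ from Lemmas \ref{lem:normal} and \ref{lem:data}, and write $Q=\iota(F_0)$. The coefficients of $1,\la,\dots,\la^{r-1}$ in the $K_j$ form an $r\times n$ $F_0$-array. Apply Proposition \ref{prop:forward} to the $K_j$. By \eqref{eq:H} and \eqref{eq:alpha}, the resulting $\alpha_1,\dots,\alpha_r$ depend only on this array. Since $\phi=Q\Psi(-1)$, it remains to show that $\Phi_r=\Psi$ and $r\le n-1$.

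\smallskip
\emph{The equality $\Phi_r=\Psi$.} By continuity it is enough to work at a generic point. Put $U_i=\Phi_i^{-1}\Psi$, so that $g^i_{j,k}=U_ih_{j,k}$. The $g^i_{j,k}$ and $h_{j,k}$ are polynomials, and the matrix with columns $h_{j,0}$ is invertible at $\la=0$. Hence the Laurent polynomial $U_i$ has no pole at $0$, and
\[
\alpha_{i+1}=\spn\{g^i_{j,k}(0)\}=\im U_i(0).
\]
Suppose that $U_i=B_0+\dots+\la^mB_m$ with $m\ge1$. On $S^1$ we have $U_i^*U_i=I$, and the coefficient of $\la^m$ gives $B_0^*B_m=0$, that is, $\pi_{i+1}B_m=0$. So $U_{i+1}=(\pi_{i+1}+\la^{-1}\pi_{i+1}^\perp)U_i$ has degree at most $m-1$. Starting from $U_0=\Psi$, we find that $\deg U_i\le r-i$ for $i\le r$. Thus $U_r=U_r(1)=I$.

\smallskip
\emph{The bound $r\le n-1$.} For $k<r$, the coefficient of $\la^{k-r}$ in the polynomial $h_{j,k}$ is $T_r^*K_{0,j}^{(k)}$, which must therefore vanish. Choose a coordinate disc, free of poles, on which $T_r\ne0$ and the spaces
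\[
E_m=\spn\{K_{0,j}^{(k)}:1\le j\le n,\ 0\le k<m\}\qquad(0\le m\le r)
\]
have constant rank. There $0=E_0\subseteq E_1\subseteq\dots\subseteq E_r\subseteq\ker T_r^*\ne\C^n$. If $r\ge n$, then $E_m=E_{m+1}$ for some $m<r$. This bundle is closed under $\partial_z$ and $\partial_{\zb}$, so it is a constant proper subspace $V$. It contains the values of the $K_{0,j}$ on the disc, hence on $M$. But the vectors $K_{0,j}=T_0h_{j,0}(0)$ generically span $\im T_0$. So $\im T_0\subseteq V$ everywhere, contrary to Lemma \ref{lem:normal}.

\smallskip
The statement for $S^2$ follows from Uhlenbeck's finiteness theorem, recalled in Section \ref{sec:prelim}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rank}]
Write $\phi_i=\iota(F_i)$. By Lemma \ref{lem:value} and Proposition \ref{prop:forward}(b) at $\la=0$, the vector $\alpha_{i,j}^{(k)}$ lies in $F_{i-1}$ if $(-1)^k\ep_j=1$, and in $F_{i-1}^\perp$ otherwise. So, generically, $\alpha_i$ is the sum of a subspace of $F_{i-1}$ of dimension $a_i^+$ and a subspace of $F_{i-1}^\perp$ of dimension $a_i^-$. The $1$-eigenspace of $\phi_{i-1}\iota(\alpha_i)$ is
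\[
F_i=(F_{i-1}\cap\alpha_i)\oplus(F_{i-1}^\perp\cap\alpha_i^\perp),
\]
of dimension $a_i^++(n-\dim F_{i-1}-a_i^-)$. Hence $F_i$ has rank $p_i$, and Theorem \ref{thm:main} completes the proof.
\end{proof}

\end{document}
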